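\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Sharp weighted Strichartz estimates]
{The sharp range of weighted $L^2$ Strichartz estimates under radial symmetry and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We find the exact range, endpoints included, of the weighted $L^2$ Strichartz estimates
for $i\partial_tu+(-\Delta)^{a/2}u=F$, $a>1$, with radial data and time-dependent weights
in a parabolic Morrey-Campanato class of exponent $p>1$. This improves a theorem of Koh and Seo.
The range is cut out by a Knapp condition and by a second condition, which comes from
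solutions that refocus at many scales. If the weight is radial, the same estimates hold for all data.
Without any symmetry, we obtain the exact range in two dimensions and disprove a conjecture of
Koh and Seo in higher dimensions. As an application we solve the Cauchy problem with
small radial potentials and arbitrary $L^2$ data.
\end{abstract}

\section{Introduction}

Let $n\ge2$, $a>1$ and $D=(-\Delta)^{1/2}$. Our subject is the Cauchy problem
\begin{equation}\label{sch}
i\partial_tu+D^au=F(x,t),\qquad u(x,0)=f(x),\qquad (x,t)\in\R^{n+1},
\end{equation}
whose solution is $u=e^{itD^a}f-i\int_0^te^{i(t-t')D^a}F(\cdot,t')dt'$.
Radial solutions obey more Strichartz estimates in Lebesgue spaces than general ones.
Their range was found by Guo and Wang \cite{GW}, Ke \cite{Ke}, and Cho and Lee \cite{CL},
and Guo \cite{G} obtained spherically averaged versions for general data.
We ask what the range is when the Lebesgue norm is replaced by a weighted $L^2$ norm.

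\subsection{Weighted estimates}
Throughout the paper
$$\beta=a+2s>0,\qquad 1<p\le(n+a)/\beta,\qquad \gamma=n+a-\beta p\ge0.$$
The $a$-parabolic Morrey-Campanato class consists of the functions $w\ge0$ with
$$\|w\|_{\beta,p}=\sup_{x,t,\,r>0}\Big(r^{-\gamma}\int_{Q(x,r)\times I(t,r^a)}w^p\Big)^{1/p}<\infty,$$
where $Q(x,r)$ is a cube of side $r$ and $I(t,r^a)$ is an interval of length $r^a$.
The scale-invariant estimates for these weights are
\begin{gather}
\|e^{itD^a}f\|_{L^2(w)}\le C\|w\|_{\beta,p}^{1/2}\|f\|_{\dot H^s},\label{hom}\\
\Big\|\int_0^tD^{-2s}e^{i(t-t')D^a}F(\cdot,t')dt'\Big\|_{L^2(w)}\le C\|w\|_{\beta,p}\|F\|_{L^2(w^{-1})}.\label{inh}
\end{gather}
For $a=2$, \eqref{hom} was introduced by Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV}.
Koh and Seo \cite[Theorem 1.1 and Remark 1.3]{KS} proved \eqref{hom} for radial $f$ when $\beta p>a+p$.
They proved \eqref{inh} for radial $F$ in the same range when $s=0$, where it reads $p>a/(a-1)$.
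Our main result gives the whole range. Below, ``radial'' always refers to the variable $x$.

\begin{thm}\label{main}
Consider the condition
\begin{equation}\label{cond}
\beta p\ \ge\ a+\max\Big\{p-\frac12,\ \min\Big\{1,\frac n{a+1}\Big\}\Big\}.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{cond} holds, then \eqref{hom} and \eqref{inh} hold for radial $f,F$ and arbitrary $w$.
They also hold for radial $w$ and arbitrary $f,F$.
\item[(ii)] If \eqref{cond} fails, then each of \eqref{hom} and \eqref{inh} fails, even when both the weight and the data are radial.
\end{enumerate}
\end{thm}

\begin{rem}
For $s=0$ the exact range is $p_*\le p\le(n+a)/a$, where
\begin{equation}\label{pstar}
p_*=1+\max\Big\{\frac1{2(a-1)},\ \frac1a\min\Big\{1,\frac n{a+1}\Big\}\Big\}.
\end{equation}
For $a=2$ this replaces the condition $p>2$ of \cite{KS} by $p\ge3/2$.
The range is nonempty exactly when $a\ge2n/(2n-1)$, whereas that of \cite{KS} needs $a>n/(n-1)$.
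The second entry in \eqref{pstar} can be the larger one, for instance when $n=3$ and $2<a<3$.
For $\gamma=0$ and $p=n+\frac12$, part (i) is dual to the spherically averaged $L^q_{t,r}L^2_\omega$ estimate
with $q=\frac{4n+2}{2n-1}$. When $n=2$ this lies on the endpoint line excluded in \cite[Theorem 1.1]{G}.
\end{rem}

Some symmetry is needed in Theorem \ref{main}. In the later paper \cite{KS2}, Koh and Seo proved \eqref{hom}
for all $f$ and $w$ when $\gamma+p<n/2+1$. For $a=2$ they showed that this is sharp up to the border line
when $p\ge n/2$, and they conjectured that $\gamma+p=n/2+1$ is the true border for all $p$ (Remark 1.4 there).
Our method reaches that line. Combined with a theorem of Du and Zhang \cite{DZ}, it also crosses it.

\begin{thm}\label{gen}
Make no symmetry assumption on $w,f,F$.
\begin{enumerate}
\item[(i)] If $\gamma+p\le n/2+1$, then \eqref{hom} and \eqref{inh} hold.
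\item[(ii)] If $p\ge n/2$, in particular if $n=2$, this condition is necessary for each estimate.
\item[(iii)] If $a=2$, $n\ge3$ and $1<\gamma<n/2$, then \eqref{hom} holds whenever
$$\gamma+p<\frac n2+1+\frac{(\gamma-1)(n-2\gamma)}{2(n-\gamma)}.$$
\end{enumerate}
\end{thm}

Part (iii) disproves the conjecture for every $n\ge3$. We do not determine the exact range without symmetry
when $1<p<n/2$, and, as in \cite{KS}, we do not treat $p=1$.

\subsection{Applications}
Consider the perturbed problem
\begin{equation}\label{pot}
i\partial_tu+D^au+V(x,t)u=F(x,t),\qquad u(x,0)=u_0(x).
\end{equation}
The next result extends the well-posedness theorem of \cite{KS} to a larger range of $p$,
and removes its hypothesis that $u_0$, $F$ and $u$ are radial.

\begin{thm}\label{wp}
Let $p_*\le p\le(n+a)/a$, and let $V$ be radial with $\|V\|_{a,p}:=\||V|\|_{a,p}$ sufficiently small.
For all $u_0\in L^2$ and $F\in L^2(|V|^{-1})$, the Duhamel form of \eqref{pot} has a unique solution
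in $L^2(|V|)$. It belongs to $C_tL^2_x$, and
$$\|V\|_{a,p}^{-1/2}\|u\|_{L^2(|V|)}+\sup_t\|u(t)\|_{2}\le C\|u_0\|_2+C\|V\|_{a,p}^{1/2}\|F\|_{L^2(|V|^{-1})}.$$
\end{thm}

\subsection{Main ideas}
We take the reduction to one dyadic frequency from \cite{KS}. Spherical harmonics then lead to a
problem in one space dimension (Section \ref{sec3}). Three further steps are needed.

\smallskip\noindent\textit{Level sets of the weight.}
We decompose both the kernel and the weight dyadically. Different levels of the weight are almost orthogonal,
so we can sum at the critical exponent, in the spirit of Keel and Tao \cite{KT}. This settles each dyadic annulus.

\smallskip\noindent\textit{Summation over annuli.}
A gain between distant annuli was used in \cite{CL,Ke,G}. Here that gain is not summable by itself,
because the weight need not decay in time. On the boundary of \eqref{cond} we supplement it by a Carleson
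embedding in one case, and by a fourth moment bound for lacunary chirps in the other (Section \ref{sec4}).
Along the way we use the Whitney decomposition of \cite{TVV}, the bilinear $L^2$ argument of
Carleson--Sj\"olin and H\"ormander \cite{H}, and a refined Strichartz inequality of the kind in \cite{MVV}.

\smallskip\noindent\textit{Repeated focusing.}
Suitably timed dilates of any solution interfere to form thin shells far from the origin.
Iterating this gives the second condition in \eqref{cond} (Section \ref{sec5}).
A single step is a relative of the periodic solutions in \cite{BBCRV0}.

\smallskip
Sections \ref{sec6} and \ref{sec7} prove Theorems \ref{gen} and \ref{wp}.
The constants $C$ and $\epsilon>0$ may change from line to line. They, and the constants implicit in
$\lesssim$ and $\sim$, depend only on $n,a,s,p$ unless stated otherwise. The letters $R,L,\ell,\Theta$ denote
powers of $2$ that are at least $1$. For a kernel $K$ and $V\ge0$, $\|K\|_V$ is the $L^2$ operator norm of
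$V(z)^{1/2}K(z,z')V(z')^{1/2}$.

\section{Preliminary lemmas}\label{sec2}

The first lemma is \cite[Lemma 2.1]{KS}, with balls in place of cubes.

\begin{lem}\label{max}
Let $\beta p>a$, $1<q<p$ and $w>0$. Put $w_*(\cdot,t)=(M(w(\cdot,t)^q))^{1/q}$, where $M$ is the
Hardy-Littlewood maximal operator. Then $w\le w_*$, $\|w_*\|_{\beta,p}\lesssim\|w\|_{\beta,p}$, and
$w_*(\cdot,t)\in A_2(\R^n)$ with a constant independent of $w$ and of almost every $t$.
\end{lem}

We define the levels of $V\ge0$ by $V_1=V1_{V>1}$ and $V_\ell=V1_{1/\ell<V\le2/\ell}$ for $\ell\ge2$.
Note that $V_\ell\le\ell^{p-1}V^p$.

\begin{lem}\label{level}
Write $z=(y,\zeta)\in\R\times\R^d$. Let $U(y)$ be uniformly bounded operators from a Hilbert space to $L^2(\R^d)$,
put $Ug(z)=U(y)g(\zeta)$, and suppose that the kernel of $UU^*$ satisfies
\begin{equation}\label{disp}
|K(z,z')|\lesssim\langle y-y'\rangle^{-d/2}\big(1+|\zeta-\zeta'|/\langle y-y'\rangle\big)^{-d-1}.
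\end{equation}
Let $b>0$, $0<\theta\le1$ and $1\le R\le\infty$. Suppose that $V$ vanishes for $y$ outside an interval of length $O(R)$, and that
$$\int_QV_\ell\lesssim\theta\,\ell^br^{d/2-b}$$
for all $\ell$ and all cubes $Q$ of side $r$, $1\le r\le R$. Then, with $\epsilon=\epsilon(b)>0$,
$$\|K1_{y>y'}\|_V+\|V^{1/2}U\|\lesssim\theta^\epsilon.$$
\end{lem}

\begin{proof}
Since $K$ is the sum of $K1_{y>y'}$ and its adjoint, the first bound implies the second.
Write $1_{y>0}=\chi_1(y)+\sum_{L\ge2}\chi(y/L)$, with $\chi\in C_c^\infty(1/2,2)$ and $\chi_1$ bounded and supported in $[0,2]$.
On a unit cube, $\int V_\ell\lesssim\min\{\theta\ell^b,1/\ell\}$, so $\int V\lesssim\theta^\epsilon$.
Schur's test therefore disposes of $\chi_1$.

Let $T^L_{\ell\ell'}$ have kernel $V_\ell^{1/2}K\chi((y-y')/L)V_{\ell'}^{1/2}$. Only $L\lesssim R$ occur, and Schur's test gives
\begin{equation}\label{schur}
\|T^L_{\ell\ell'}\|\lesssim\theta(\ell\ell'/L^2)^{b/2}.
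\end{equation}
Localizing $y,y'$ to intervals $I$ of length $L$ and writing $\chi$ as a Fourier integral, we also get
\begin{equation}\label{fact}
\|T^L_{\ell\ell'}\|\lesssim\sup_I\|1_IV_\ell^{1/2}U\|\,\sup_I\|1_IV_{\ell'}^{1/2}U\|.
\end{equation}
For $\ell\ge2$ we have $\|1_IV_\ell^{1/2}U\|^2\lesssim L/\ell$. Hence
$\|T^L_{\ell\ell}\|\lesssim\min\{L/\ell,(\ell/L)^b\}$ for every $\ell$.
Summing in $L$ shows that $\|V_\ell^{1/2}U\|\lesssim1$.
Now insert this in \eqref{fact}. For $\ell\le\ell'$ we obtain $\|T^L_{\ell\ell'}\|\lesssim(L/\ell')^{1/2}$, and with \eqref{schur},
$$\sum_L\|T^L_{\ell\ell'}\|\lesssim\big(\theta(\ell/\ell')^{b/2}\big)^{1/(1+2b)}.$$
The case $\ell\ge\ell'$ is symmetric. The levels have disjoint supports, so Schur's test in $\ell,\ell'$ ends the proof.
\end{proof}

For dyadic $\delta\le1$, fix a smooth partition of unity $\{\phi_\tau\}$ on $\R$, indexed by the dyadic intervals $\tau$
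of length $\delta$. We take the $\phi_\tau$ to be rescaled translates of one nonnegative bump, supported within $\delta/4$ of $\tau$.
For a dyadic interval $\omega$ with $|\omega|\ge\delta$, the function $\phi_\omega=\sum_{\tau\subset\omega}\phi_\tau$ has total variation $O(1)$.

\begin{lem}\label{osc}
Let $m$ be supported in $[2^{-a},2^a]$. Suppose that $m$ and $\varphi$ are bounded in $C^\infty(\mathcal I)$,
$\mathcal I=[2^{-a-1},2^{a+1}]$, and that $\varphi'\sim1$ and $-\varphi''\sim1$ there. Put
$k(t)=\int e^{i(t\lambda+y\varphi(\lambda))}m(\lambda)d\lambda$, and define $k_\tau$ with $m\phi_\tau$ in place of $m$.
\begin{enumerate}
\item[(a)] $|k(t)|\lesssim\langle(y,t)\rangle^{-1/2}$, also if $m$ is multiplied by a bounded function of variation $O(1)$.
Moreover $|k(t)|\lesssim\langle(y,t)\rangle^{-10}$ unless $yt<0$ and $C_0^{-1}\le|t/y|\le C_0$.
\item[(b)] If $|y|\ge1$, then $|y|^{1/2}k=e^{i\Phi}h+E$. Here $\|E\|_1+\|E\|_\infty\lesssim1$, $\|h\|_\infty+\|h'\|_1\lesssim1$,
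and $h$ is supported in an interval on which $|\Phi''|\sim|y|^{-1}$.
\item[(c)] If $\delta^2|y|\gtrsim1$ and $\lambda_\tau\in\mathcal I\cap\operatorname{supp}\phi_\tau$, then
$$|k_\tau(t)|\lesssim|y|^{-1/2}\Big(1+\frac{|t+y\varphi'(\lambda_\tau)|}{\delta|y|}\Big)^{-2},
\qquad\sum_\tau|k_\tau(t)|\lesssim|y|^{-1/2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is van der Corput's lemma and integration by parts. Part (b) is stationary phase, whose remainder in $k$
is $O((|y|+|t|)^{-3/2})$; see \cite[Chapter VIII]{St}.
For (c), let $d=|t+y\varphi'(\lambda_\tau)|$. If $d\le C\delta|y|$, use (a).
Otherwise two integrations by parts give $|k_\tau|\lesssim\delta(\delta d)^{-2}$, which suffices.
The sum is bounded because $|\varphi''|\sim1$.
\end{proof}

Stationary phase also gives the following. If $\widehat f\in C_c^\infty(\R^n\setminus0)$ is radial and $a'=a/(a-1)$, then for $t\ge1$
\begin{equation}\label{asym}
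e^{itD^a}f(x)=t^{-n/2}e^{-i(a-1)t(|x|/at)^{a'}}H(|x|/t)+O_f(t^{-n/2-1}).
\end{equation}
Here $H\in C_c^\infty(0,\infty)$, and $|H(|y|)|^2dy=(2\pi)^{-n}|\widehat f(\xi)|^2d\xi$ under $y=a|\xi|^{a-2}\xi$.

For $\nu=l+\frac{n-2}2$, $l=0,1,\dots$, and a fixed real $\psi\in C_c^\infty(1/2,2)$, put
$$\mathcal K(r,r',t)=\sqrt{rr'}\int e^{it\rho^a}J_\nu(r\rho)J_\nu(r'\rho)\psi(\rho)^2\rho\,d\rho.$$

\begin{lem}\label{bes}
The following hold uniformly in $\nu$.
\begin{enumerate}
\item[(a)] $y^{-\frac{n-2}2}J_\nu(y)=\int_{-1}^1e^{iy\sigma}d\mu_l(\sigma)$ with $\|\mu_l\|\lesssim1$.
This function is $O(2^{-\nu})$ for $0<y\le\nu/4$.
\item[(b)] For $y\ge4(\nu+1)$ we have $y^{1/2}J_\nu(y)=\sum_\pm e^{\pm i\vartheta(y)}b_\pm(y)$, where $\vartheta$ is real,
$|b_\pm^{(j)}(y)|\le C_jy^{-j}$ and $|\partial_y^j(\vartheta(y)-y)|\le C_j(\nu+1)^2y^{-1-j}$.
\item[(c)] Given $C$, there is $c>0$ such that for large $\nu$, $r,r'\in[\nu/8,C\nu]$ and $|t|\le c\nu$,
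$$|\mathcal K(r,r',t)|\lesssim\langle t\rangle^{-1/2}\big(1+|r-r'|/\langle t\rangle\big)^{-2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the Funk-Hecke formula and from $|J_\nu(y)|\le(y/2)^\nu/\Gamma(\nu+1)$.
Part (b) is Debye's approximation. The function $y^{1/2}J_\nu$ solves $v''+qv=0$ with $q=1-(\nu^2-\frac14)y^{-2}$.
Take $\vartheta(y)=y-\int_y^\infty(\sqrt q-1)$. The Liouville-Green theorem \cite[Chapter 6, \S11]{O}, applied along vertical lines,
shows that $y^{1/2}H_\nu^{(1)}e^{-i\vartheta}$ and $y^{1/2}H_\nu^{(2)}e^{i\vartheta}$ are uniformly bounded in $\operatorname{Re}y>2(\nu+1)$.
Cauchy's estimates give the bounds for the derivatives.

For (c) we use the classical identity
$$\pi J_\nu(r\rho)J_\nu(r'\rho)=\int_0^\pi J_0(\rho d_\theta)\cos\nu\theta\,d\theta
-\sin\nu\pi\int_0^\infty J_0(\rho\tilde d_u)e^{-\nu u}du,$$
where $d_\theta^2=r^2+r'^2-2rr'\cos\theta$ and $\tilde d_u^2=r^2+r'^2+2rr'\cosh u$.
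(Integrated against $e^{-\sigma\rho^2}\rho\,d\rho$ with Weber's formula, it becomes Schl\"afli's integral for $I_\nu$; see \cite[\S13.31, \S6.22]{W}.)
It expresses $\mathcal K$ through the planar kernel $k_2(d,t)=\int e^{it\rho^a}J_0(d\rho)\psi^2\rho\,d\rho$,
which is bounded, and is $O(\langle d\rangle^{-10})$ for $d\ge C\langle t\rangle$.
For small $c$, the second integral and the range $\theta\ge1$ contribute $O(\nu^{-9})$.

In the rest substitute $y=2\sqrt{rr'}\sin(\theta/2)$, so that $d_\theta^2=(r-r')^2+y^2$ and $\sqrt{rr'}d\theta=dy/\cos(\theta/2)$.
If $|t|\le1$ or $|r-r'|\ge C\langle t\rangle$, integrating absolute values is enough.
Otherwise we may take $t>1$ and restrict to $y\lesssim t$. Insert \eqref{asym} with $n=2$; the remainder contributes $O(1/t)$.
Since $\partial_y^2d_\theta^{a'}\gtrsim d_\theta^{a'-2}$, the phase in \eqref{asym} has second $y$-derivative of size
$\gtrsim1/t$ where $d_\theta\sim t$. On the other hand $|\partial_y^2(\nu\theta)|\lesssim t/\nu^2\le c^2/t$.
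So van der Corput's lemma gives $O(t^{-1}t^{1/2})$.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{sec3}

Put
$$\alpha=\gamma-n+1=a+1-\beta p,\qquad b=\tfrac12-\alpha,\qquad\kappa=\min\{1,1-\alpha\}.$$
Then \eqref{cond} is equivalent to
\begin{equation}\label{cond2}
p-1\le b\qquad\text{and}\qquad\min\{1,\gamma/a\}\le\kappa.
\end{equation}
In particular $b>0$. Also $a\kappa>1$: this is clear if $\alpha\le0$, and otherwise $a\kappa\ge\gamma>n-1$.

We deduce the theorem from a one-dimensional statement, proved in Section \ref{sec4}.
Let $\Psi(x,\lambda)$ be real and let $m(x,\lambda)$ be supported in $2^{-a}\le\lambda\le2^a$. Assume that on $\R\times\mathcal I$
\begin{equation}\label{phase}
\begin{gathered}
\Psi(0,\lambda)=0,\qquad\partial_x\partial_\lambda\Psi\sim1,\qquad-\partial_x\partial_\lambda^2\Psi\sim1,\\
|\partial_x^{i+1}\partial_\lambda^j\Psi|+|\partial_x^i\partial_\lambda^jm|\le C_{ij}\langle x\rangle^{-i}.
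\end{gathered}
\end{equation}
The model is $\Psi=x\lambda^{1/a}$. For $g\in L^2(\R)$ put
$$Ug(x,t)=\frac1{2\pi}\int e^{i(t\lambda+\Psi(x,\lambda))}m(x,\lambda)\widehat g(\lambda)d\lambda=:(k_x*g)(t),$$
and let $K$ be the kernel of $UU^*$. Write $\Sigma_R=\{(x,t):R/2<|x|\le R\}$.

\begin{prop}\label{oned}
Assume \eqref{cond2} and \eqref{phase}. Let $W\ge0$ be supported in $|x|>1$, and suppose that
\begin{gather}
\int_{Q\cap\Sigma_R}W^p\lesssim r^\alpha\quad\text{for squares $Q$ of side $r$, }1\le r\le R,\label{W1}\\
\int_{\Sigma_R\cap\{t\in J\}}W^p\lesssim R^\alpha(1+|J|/R^a)^\kappa\quad\text{for intervals }J.\label{W2}
\end{gather}
Then $\|K1_{t>t'}\|_W+\|W^{1/2}U\|\lesssim1$.
\end{prop}

\subsection{Frequency localization}
Normalize $\|w\|_{\beta,p}=1$, and let $\bar w(r,t)$ be the spherical mean of $w$. We claim that
\begin{equation}\label{loc}
\Big\|\int_{-\infty}^te^{i(t-t')D^a}\psi(D)^2F(\cdot,t')dt'\Big\|_{L^2(\bar w)}\lesssim\|F\|_{L^2(\bar w^{-1})}
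\end{equation}
for all $F$. Let us see that this suffices. For radial $w$ we have $\bar w=w$.
For radial $F$ we may replace $\bar w$ by $w$ in \eqref{loc}, by Jensen's inequality.
Taking adjoints gives the same bound for $\int_t^\infty$. This yields the bound for $\int_0^t$,
and by $TT^*$ the bound $\|e^{itD^a}\psi(D)f\|_{L^2(w)}\lesssim\|f\|_2$.

Now we argue as in \cite{KS}. Adding a small Gaussian, we may assume $w>0$. Since $\beta p>a$,
Lemma \ref{max} lets us replace $w$ by $w_*$, which is radial if $w$ is.
Choose $P_j=\psi_0(2^{-j}D)$ with $\sum P_j^2=1$ and $\psi_0$ supported in $[2/3,3/2]$.
For $v=w_*(\cdot,t)^{\pm1}$, the weighted Littlewood-Paley theorem \cite{Ku} gives
$$\sum_j\|P_jg\|_{L^2(v)}^2\lesssim\|g\|_{L^2(v)}^2,\qquad
\Big\|\sum_jP_jg_j\Big\|_{L^2(v)}^2\lesssim\sum_j\|g_j\|_{L^2(v)}^2.$$
Take $\psi(\rho)=\rho^{-s}$ on $[2/3,3/2]$. By scaling, \eqref{hom} and \eqref{inh} hold uniformly for the data
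$P_jf$ and $P_jF$. The two inequalities above sum these bounds.

\subsection{Spherical harmonics}
On spherical harmonics of degree $l$, \eqref{loc} becomes
$$\|\mathcal K(r,r',t-t')1_{t>t'}\|_{\bar w}\lesssim1\quad\text{on }L^2(dr\,dt),$$
and we need this uniformly in $\nu$.

The weight $\bar w(|x|,t)1_{|x|>1}$ satisfies \eqref{W1} and \eqref{W2}.
Indeed, a shell of radius $\sim R$ and thickness $r$ is covered by $O((R/r)^{n-1})$ cubes of side $r$,
and Jensen's inequality gives \eqref{W1}. Next, $\{|x|\le R\}\times J$ is covered by $O(1+|J|/R^a)$ parabolic boxes of side $R$,
and also by one box of side $2R+|J|^{1/a}$. This gives \eqref{W2} with exponent $\min\{1,\gamma/a\}\le\kappa$.
Furthermore, $\min\{1,r\}^{n-1}\bar w$ has bounded integral over unit squares. So Schur's test handles every kernel that is
$$O\big((\min\{1,r\}\min\{1,r'\})^{\frac{n-1}2}\langle(r-r',t-t')\rangle^{-3}\big).$$
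We call such kernels negligible. Put $r_0=C_1(\nu+1)$ with $C_1$ large. Three cases cover all $(r,r')$.

\smallskip\noindent\textit{The case $r,r'>r_0$.}
Use Lemma \ref{bes}(b) and $\lambda=\rho^a$. Define
$$\Psi(\pm r,\lambda)=\pm\vartheta(r\rho),\qquad m(\pm r,\lambda)=(2\pi/a)^{1/2}b_\pm(r\rho)\psi(\rho)\rho^{(1-a)/2},$$
and cut off $\Psi-x\lambda^{1/a}$ and $m$ smoothly in $r_0/2\le|x|\le r_0$.
Then $|\partial_x^i\partial_\lambda^j(\Psi-x\lambda^{1/a})|\lesssim C_1^{-2}|x|^{1-i}$, so \eqref{phase} holds.
Since $\mathcal K=\sum_{\pm,\pm}K(\pm r,t;\pm r',t')$, Proposition \ref{oned} applies.

\smallskip\noindent\textit{The case $r,r'\le4r_0$.}
By Lemma \ref{bes}(a) and integration by parts, the part $|t-t'|\ge Cr_0$ is negligible.
If $\nu$ is bounded, so is the whole kernel. For large $\nu$, divide time into intervals of length $c\nu$;
each interacts with $O(1)$ others. Between distinct intervals the factor $1_{t>t'}$ is constant,
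so by $TT^*$ it is enough to treat a single interval.
There the part $\min\{r,r'\}\le\nu/8$ is negligible by Lemma \ref{bes}(a).
The rest is bounded by Lemma \ref{level} with $(y,\zeta)=(t,r)$ and $R\sim\nu$.
Its hypotheses follow from Plancherel's theorem for the Hankel transform, Lemma \ref{bes}(c), \eqref{W1} and $p-1\le b$.

\smallskip\noindent\textit{The case $r>4r_0$, $r'\le r_0$, and its adjoint.}
Expand $J_\nu(r\rho)$ by Lemma \ref{bes}(b), so that $\mathcal K=\mathcal K_++\mathcal K_-$.
Each $\mathcal K_\pm$, with the weights attached, is a product of two operators that are bounded by the previous cases.
Expand $J_\nu(r'\rho)$ by Lemma \ref{bes}(a). The phase of $\mathcal K_\pm$ then has $\lambda$-derivative
$t-t'\pm d$ with $d\sim r$. Hence $\mathcal K_+1_{t>t'}$ and $\mathcal K_-1_{t<t'}$ are negligible.
So $\mathcal K1_{t>t'}$ and $\mathcal K1_{t<t'}$ equal $\mathcal K_-$ and $\mathcal K_+$, respectively, up to negligible kernels.
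This proves \eqref{loc}.\qed

\section{Proof of Proposition \ref{oned}}\label{sec4}

We may assume that $W$ is bounded and compactly supported. By \eqref{phase}, Lemma \ref{osc} applies
to $k_x$ with $y=x$ and to $K$ with $y=x-x'$. In particular $K(1_{t>t'}-1_{x<x'})=O(\langle z-z'\rangle^{-10})$,
so it suffices to bound $\|K1_{x<x'}\|_W$.

Let $W_{(R)}=W1_{\Sigma_R}$ and $A_R=W_{(R)}^{1/2}U$.
Lemma \ref{level} with $(y,\zeta)=(x,t)$ bounds the part of the operator from $\Sigma_R$ to itself, and gives $\|A_R\|\lesssim1$.
Between different annuli, $1_{x<x'}$ depends only on the sign of the outer variable.
It therefore remains to prove
\begin{equation}\label{tri}
\Big|\sum_{R'\ge4R}\langle A_R^*F,A_{R'}^*F'\rangle\Big|\lesssim\|F\|_2\|F'\|_2.
\end{equation}

A \emph{block} of size $R$ is a set $B=\Sigma_R\cap\{t\in I_B\}$, where $I_B$ is a dyadic interval of length $R$. Put
$$W_{B,\ell}=W_\ell1_B,\qquad A_B=1_BA_R,\qquad\m_B=R^{-\alpha}\int_BW^p\lesssim1.$$
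Let $I_B^*$ be the union of the dyadic intervals of length $R$ within distance $4C_0R$ of $I_B$.
Summing over the blocks of size $R'$, we get from Lemma \ref{osc}(a) and Schur's test
\begin{equation}\label{tail}
\Big\|A_{R'}-\sum_BA_B1_{I_B^*}\Big\|+\Big\|A_{R'}A_R^*-\sum_BA_BA_R^*1_{I_B^*}\Big\|\lesssim1/R'\qquad(R\le R').
\end{equation}

\subsection{A bilinear estimate}
Write $v=Ug$, $g_\omega=\phi_\omega(D_t)g$ and $v_\omega=Ug_\omega$.
We write $\omega\approx\omega'$ if these dyadic intervals have the same length, at least $\delta$,
and are not adjacent but have adjacent parents. The Whitney decomposition gives
\begin{equation}\label{whit}
|v|^2\le3\sum_\tau|v_\tau|^2+\operatorname{Re}\sum_{\omega\approx\omega'}v_\omega\overline{v_{\omega'}}.
\end{equation}

\begin{lem}\label{bil}
If $|\omega|=|\omega'|\le d=\operatorname{dist}(\omega,\omega')$, then
$\|Ug_\omega\,Ug'_{\omega'}\|_{L^2(\Sigma_R)}\lesssim d^{-1/2}\|g_\omega\|_2\|g'_{\omega'}\|_2$.
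\end{lem}

\begin{proof}
Use Plancherel's theorem in $t$. For fixed $\sigma$ we must bound, from $L^2_\lambda$ to $L^2(|x|\sim R)$,
the operator with kernel $e^{i\Xi}m(x,\lambda)m(x,\sigma-\lambda)$, where $\Xi=\Psi(x,\lambda)+\Psi(x,\sigma-\lambda)$
and $|2\lambda-\sigma|\sim d$. By \eqref{phase}, $|\partial_x\partial_\lambda\Xi|\sim d$ and
$|\partial_x^{i+1}\partial_\lambda\Xi|\lesssim dR^{-i}$. Insert a smooth cutoff to $|x|\sim R$ and integrate by parts in $x$.
The kernel of $T^*T$ is $O(R(1+Rd|\lambda-\lambda'|)^{-2})$, so its norm is $O(1/d)$.
\end{proof}

Given a block of size $R$, a level $\ell$ and a number $\Lambda\ge1$, we shall always take
\begin{equation}\label{delta}
\ell_*=\min\{\ell,R\},\qquad\delta=\text{the least dyadic number}\ge\min\{1,\Lambda\ell_*^{-1/2}\}.
\end{equation}

\subsection{Proof of \eqref{tri} when $\alpha>0$}
Here $\kappa=1-\alpha$ and $0<b<1/2$.

\begin{lem}\label{diag}
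With $V=W_{B,\ell}$ and \eqref{delta},
$$\int|v|^2V\lesssim\sum_\tau\int|v_\tau|^2V+(\ell/\ell_*)^b\Lambda^{-\epsilon}\|g\|_2^2.$$
\end{lem}

\begin{proof}
This is trivial if $\delta=1$, so let $\delta<1$, which forces $\ell\ge2$. Dividing $V$ by $(\ell/\ell_*)^b$, we have
$V\le2/\ell_*$ and $\int_QV\lesssim\ell_*^br^\alpha$ for all squares of side $r\ge1$.
Fix $\omega\approx\omega'$ and put $\Gamma=\ell_*|\omega|^2\ge\Lambda^2$.
Splitting $V$ into four parts, we may assume that it lives on squares $Q$ of side $\Gamma\ell_*$
at mutual distance at least $\Gamma\ell_*$.

Let $X=V^{1/2}U\phi_\omega(D_t)$ and $Y=V^{1/2}U\phi_{\omega'}(D_t)$. Both have norm $O(1)$. Put $X_Q=1_QX$ and $Y_Q=1_QY$.
By Lemma \ref{osc}(a) and Schur's test,
$$\Big\|XX^*-\sum_QX_QX_Q^*\Big\|\lesssim\sum_{r\ge\Gamma\ell_*\text{ dyadic}}r^{-1/2}\ell_*^br^\alpha\lesssim\Gamma^{-b},$$
and the same holds for $Y$. By Lemma \ref{bil},
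$$\|X_Q^*Y_Q\|\lesssim|\omega|^{-1/2}\|V\|_{L^2(Q)}\lesssim|\omega|^{-1/2}\ell_*^{-1/4}\Gamma^{\alpha/2}=\Gamma^{-b/2}.$$
Now $\|X^*Y\|^2$ is the spectral radius of $XX^*YY^*$. Hence
$$\|X^*Y\|^2\le\|XX^*YY^*\|\lesssim\sup_Q\|X_Q^*Y_Q\|+\Gamma^{-b}\lesssim\Gamma^{-b/2}.$$
Thus $|\int v_\omega\overline{v_{\omega'}}V|\lesssim\Gamma^{-b/4}\|\widehat g\|_{L^2(2\omega)}\|\widehat g\|_{L^2(2\omega')}$.
Sum this in \eqref{whit}.
\end{proof}

Split the inner weight as $W_{(R)}=\sum_\Theta Z_\Theta$, where $Z_1=W_{(R)}1_{W>1/R}$ and
$Z_\Theta=W_{\Theta R}1_{\Sigma_R}$ for $\Theta\ge2$. Fix $Z=Z_\Theta$, let $d\mu=Z\,dxdt$,
and write $\mu(J)=\mu(\R\times J)$. Then
\begin{equation}\label{mu}
\|Z^{1/2}U\|^2\lesssim1/\Theta,\qquad\mu(J)\lesssim\Theta^bR^{1/2}(1+|J|/R^a)^\kappa.
\end{equation}
The first bound follows from Plancherel's theorem when $\Theta\ge2$, and the second from \eqref{W2}.

Let $B$ have size $R'\ge4R$. Use \eqref{delta} for this block, and put $\Theta'=\ell/\ell_*$ and
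$T_B=W_{B,\ell}^{1/2}UU^*Z^{1/2}$. As in \eqref{mu}, $\|T_B\|^2\lesssim(\Theta\Theta')^{-1}$.
For $g=U^*Z^{1/2}F$, Lemma \ref{osc}(c) and the Cauchy-Schwarz inequality give, on $B$,
$$\sum_\tau|v_\tau|^2\lesssim\frac1{R'}\sup_{|J|=R+R'\delta}\mu(J)\,\|F\|_2^2
\lesssim\frac{\Theta^bR^{1/2}}{R'}\Big(1+\frac{R'\delta}{R^a}\Big)^\kappa\|F\|_2^2.$$
Also $\int W_{B,\ell}\lesssim\Theta'^b\ell_*^bR'^\alpha$. Since $a\kappa>1$ and $b-\kappa/2=-\alpha/2$, Lemma \ref{diag} yields
$$\|T_B\|^2\lesssim(\Theta\Theta')^b(\Lambda^{-\epsilon}+\Lambda\eta),\qquad
\eta=(\ell_*/R')^b(R/R')^{1/2}+R^{-1/2}\ell_*^{-\alpha/2}.$$
Choose $\Lambda=\max\{1,\eta^{-1/2}\}$ and take a geometric mean with the previous bound. This gives
\begin{equation}\label{TB}
\|T_B\|\lesssim\big(\eta/(\Theta\Theta')\big)^\epsilon.
\end{equation}
If $R'\le R^2$, sum \eqref{TB} over $\Theta$ and $\ell$. By \eqref{tail} and the bounded overlap of the $I_B^*$ we get
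$\|A_{R'}A_R^*\|\lesssim(R/R')^\epsilon$. So these terms of \eqref{tri} are acceptable.

If $R'>R^2$, then \eqref{TB} gives $\|T_B\|\lesssim M^{-\epsilon}$ with $M=\Theta R\ell$.
For fixed $R,\Theta,\ell$ we shall prove
\begin{equation}\label{far}
\sum_{B\text{ of size}>R^2}\|T_B1_{I_B^*}F\|_2^2\lesssim M^{-\epsilon}\|F\|_2^2.
\end{equation}
Summing the square roots over $R,\Theta,\ell$ and using \eqref{tail} will then finish the proof.

Write $F=Z^{1/2}h$. By \eqref{mu}, $\mu(J)\le\Gamma|J|^\kappa$ for $|J|\ge1$, with $\Gamma\sim\Theta^bR^{1/2}$.
Let $J\subset I_B^*$ be dyadic of length $R'$. Since $|K|\lesssim R'^{-1/2}$,
$$\|T_B1_JF\|_2^2\lesssim\ell^b\m_B|J|^{-\kappa}\|1_Jh\|_{L^1(\mu)}^2.$$
Interpolate this with $\|T_B\|\lesssim M^{-\epsilon}$, giving the $L^1$ bound a small weight $\sigma>0$.
As $\ell^b\Gamma\lesssim M$, we obtain, with $1/q=(1+\sigma)/2$,
$$\|T_B1_JF\|_2^2\lesssim M^{-\epsilon}c_J^\sigma\,\mu(J)\Big(\frac1{\mu(J)}\int_{\R\times J}|h|^qd\mu\Big)^{2/q},
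\qquad c_J=\m_J\frac{\mu(J)}{\Gamma|J|^\kappa}\lesssim1.$$
Here $\m_J$ is the sum of $\m_B$ over the $O(1)$ blocks of size $|J|$ with $J\subset I_B^*$.
Since $2/q>1$, the dyadic Carleson embedding theorem reduces \eqref{far} to
\begin{equation}\label{carl}
\sum_{J\subset J_0}c_J^\sigma\mu(J)\lesssim\mu(J_0)\quad\text{for all dyadic }J_0.
\end{equation}

Fix $0<\theta\le1/2$ and consider the $J\subset J_0$ with $c_J\ge\theta$.
They satisfy $\m_J\gtrsim\theta$ and $\mu(J)\gtrsim\theta\Gamma|J|^\kappa$. Let $J_1$ be a maximal one.
By \eqref{W2}, $J_1$ contains $O(\theta^{-1}(1+|J_1|/L^a)^\kappa)$ of them of length $L$.
Their total $\mu$-measure is therefore
$$\lesssim\mu(J_1)\min\big\{1,\ \theta^{-2}\big((L/|J_1|)^\kappa+L^{-(a-1)\kappa}\big)\big\}.$$
Summing over $L$ and $J_1$ gives $\sum_{c_J\ge\theta}\mu(J)\lesssim\log(1/\theta)\mu(J_0)$, which implies \eqref{carl}.\qed

\subsection{Proof of \eqref{tri} when $\alpha\le0$}
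Here $\kappa=1$. An \emph{atom} for a block $B$ of size $R$ is a function
$$e(t)=(R/|J|)^{1/2}1_J(t)\overline{k_{x_0}(t_0-t)},\qquad(x_0,t_0)\in\Sigma_R,$$
where the \emph{window} $J\subset I_B^*$ is dyadic and $R^{1/2}\le|J|\le R$. Thus $|e|\lesssim|J|^{-1/2}1_J$.
Let $\mathcal N_B(g)$ be the supremum of $|\langle g,e\rangle|$ over the atoms for $B$.

\begin{lem}\label{ref}
We have $\|A_B\|\lesssim\m_B^\epsilon$. For $g\in L^2(I_B^*)$ and $0<\eta\le1$,
$$\|A_Bg\|_2\le\eta\|g\|_2+C\eta^{-C}\mathcal N_B(g).$$
\end{lem}

\begin{proof}
Let $\m_{B,\ell}=R^{-\alpha}\int W_{B,\ell}^p$, so that $\sum_\ell\m_{B,\ell}=\m_B$.
As $\alpha\le0$, we have $\int W_{B,\ell}\le\m_{B,\ell}\ell^br^\alpha$ for $r\le R$.
Lemma \ref{level} gives the first claim. Given $0<\theta\le1$, it also shows that the levels with $\m_{B,\ell}\le\theta$
together contribute $O(\theta^\epsilon\|g\|_2^2)$ to $\|A_Bg\|_2^2$. The levels $\ell>R/\theta$ contribute $O(\theta\|g\|_2^2)$.

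There remain $O(1/\theta)$ levels $V=W_{B,\ell}$, each with $\int V\lesssim\theta^{-b}\ell_*^{1/2}$.
Use \eqref{delta}, and write $\mathcal N=\mathcal N_B(g)$.
If $\delta=1$, the bound $|v|\lesssim\mathcal N$ on $B$ gives $\int|v|^2V\lesssim\theta^{-b}\Lambda\mathcal N^2$.

Suppose $\delta<1$. Then $\|V\|_2^2\lesssim\theta^{-b}\ell_*^{-1/2}$.
Squaring $\sum|v_\tau|^2$ and separating the adjacent pairs, we deduce from \eqref{whit} that
$$|v|^2\lesssim\sup_\tau|v_\tau|^2+G,\qquad
G=\sum_{\omega\approx\omega'}|v_\omega v_{\omega'}|+\Big(\sum_{\operatorname{dist}(\tau,\tau')\ge\delta}|v_\tau v_{\tau'}|^2\Big)^{1/2}.$$
Lemma \ref{bil} gives $\|G\|_{L^2(\Sigma_R)}\lesssim\delta^{-1/2}\|g\|_2^2$, so $\int GV\lesssim\theta^{-b}\Lambda^{-1/2}\|g\|_2^2$.

To estimate $v_\tau(x,t)$, split $g$ over the dyadic intervals $J$ of length $R\delta$.
Each of them contributes at most $C\sup_{t_0}|U(1_Jg)(x,t_0)|\lesssim\delta^{1/2}\mathcal N$.
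By Lemma \ref{osc}(c), all but $O(\Lambda)$ of them together contribute $O(\delta^{1/2}\Lambda^{-3/2}\|g\|_2)$.
Hence $\int\sup_\tau|v_\tau|^2V\lesssim\theta^{-b}(\Lambda^3\mathcal N^2+\Lambda^{-2}\|g\|_2^2)$. Altogether,
$$\|A_Bg\|_2^2\lesssim(\theta^\epsilon+\theta^{-1-b}\Lambda^{-1/2})\|g\|_2^2+\theta^{-1-b}\Lambda^3\mathcal N^2.$$
Choose $\theta$ and then $1/\Lambda$ to be large powers of $\eta/2$.
\end{proof}

Call a finite family of blocks \emph{separated} if the centres of the intervals $I_B$ of any two blocks of the same size $R$
are at least $R^a$ apart.

\begin{lem}\label{lac}
Let $e_B$ be atoms with windows $J_B$, one for each block of a separated family.
If $S\subset\R$ satisfies $|S\cap J_B|\le\eta|J_B|$ for all $B$, then
$$\int_S\Big|\sum_Bc_Be_B\Big|^2\lesssim\eta^{1/2}\sum_B|c_B|^2.$$
\end{lem}

\begin{proof}
Put $h_B=c_Be_B$ and $d_B=|c_B|^2/|J_B|$. For $i\in\mathbb Z$ let $\mathcal B_i$ be the set of $B$ with
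$$4^{i-1}<\sum_{J_{B'}\supset J_B}d_{B'}\le4^i,$$
and let $\Omega_i$ be the union of their windows. Looking at the smallest window containing a given point,
we see that $\sum_{\mathcal B_i}|h_B|^2\lesssim4^i$ everywhere.
Since $\sum_Bd_B1_{J_B}>4^{i-1}$ on $\Omega_i$, we also have $\sum_i4^i|\Omega_i|\lesssim\sum|c_B|^2$.

We claim that $f_i=\sum_{\mathcal B_i}h_B$ satisfies
\begin{equation}\label{four}
\|f_i\|_4^4\lesssim16^i|\Omega_i|.
\end{equation}
We may normalize $i=0$ and work in one maximal window $J_0$. Only sizes $R\le|J_0|^2$ occur there.
The sum of the terms of size $R$ has $L^4$ norm $O(R^{1/4}(1+|J_0|/R^a)^{1/4})$.
As $a>1$, the sizes $R\le|J_0|$ contribute $O(|J_0|^{1/4})$ in total.

Each larger size occurs $O(1)$ times. After splitting into $O(1)$ subfamilies, we may assume that the sizes
of any two blocks differ by a large constant factor. Let $h$ be the sum over one subfamily.
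For four distinct blocks, the smallest having size $R$, Lemma \ref{osc}(b) and van der Corput's lemma give
$$\Big|\int h_{B_1}\overline{h_{B_2}}h_{B_3}\overline{h_{B_4}}\Big|\lesssim R^{1/2},$$
because the second derivative of the phase is dominated by that of the smallest block.
The sum of all these integrals is
$$\lesssim\sum_{R\le|J_0|^2}R^{1/2}\big(1+\log(|J_0|^2/R)\big)^3\lesssim|J_0|.$$
By inclusion-exclusion and $\sum|h_B|^2\lesssim1$, the terms of $|h|^4$ with a repeated block add up to $O(1+|h|^2)$ pointwise.
Thus $\int|h|^4\lesssim|J_0|+\int|h|^2$, and \eqref{four} follows by the Cauchy-Schwarz inequality.

Finally, for $i\le j$, H\"older's inequality gives
$$\int_S|f_if_j|\le\|f_i\|_4\|f_j\|_4|S\cap\Omega_j|^{1/2}
\lesssim\eta^{1/2}2^{-(j-i)/2}(4^i|\Omega_i|)^{1/4}(4^j|\Omega_j|)^{3/4}.$$
Sum over $i$ and $j$.
\end{proof}

Now take atoms $e_B$ and $e'_{B'}$ for two separated families, and let $R,R'$ denote the sizes of $B,B'$. For large $N$ we claim
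\begin{equation}\label{gram}
\Big|\sum_{R\ge N,\ R'\ge NR}c_B\overline{c'_{B'}}\langle e_B,e'_{B'}\rangle\Big|\lesssim N^{-\epsilon}\|c\|_{\ell^2}\|c'\|_{\ell^2}.
\end{equation}
Fix $R$, and let $S$ be the union of the windows $J_B$ of size $R$. If $R'\ge R^{2a}$, then $|J_{B'}|\ge R^a$
and so $|S\cap J_{B'}|\lesssim R^{1-a}|J_{B'}|$. By Lemma \ref{lac}, all such $R'$ together contribute $O(R^{-(a-1)/4}\|c\|\|c'\|)$.

If $NR\le R'<R^{2a}$, then Lemma \ref{osc}(b) and van der Corput's lemma give
$|\langle e_B,e'_{B'}\rangle|\lesssim R^{1/4}|J_{B'}|^{-1/2}$.
For fixed $R,R'$, each $J_B$ meets $O(1)$ windows $J_{B'}$, and each $J_{B'}$ meets $O(1+|J_{B'}|/R^a)$ windows $J_B$.
The corresponding matrix thus has norm
$$\lesssim\big((R/R')^{1/2}+R^{1/2-a}\big)^{1/2}\lesssim(R/R')^{1/4}.$$
Summing proves \eqref{gram}. By convexity, \eqref{gram} remains true when each $e_B$ is taken from the closed absolutely convex hull
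$\mathcal C_B$ of the atoms for $B$, and likewise for $e'_{B'}$.

We can now prove \eqref{tri}. Write $1_{I_B^*}A_B^*F=c_B\psi_B$ with $c_B=\|F\|_{L^2(B)}$, so that
$|\langle g,\psi_B\rangle|\le\|A_Bg\|_2$ for $g\in L^2(I_B^*)$. Define $c'_B,\psi_B'$ from $F'$ in the same way.
By Lemma \ref{ref} and the Hahn-Banach theorem, for each $j\ge0$ there is $\pi_B^j\in C2^{Cj}\mathcal C_B$
with $\|\psi_B-\pi_B^j\|_2\le2^{-j}$. We take $\pi_B^j=0$ whenever $\|\psi_B\|_2\le2^{-j}$. Taking differences,
$$\psi_B=\sum_{j\ge0}\psi_B^j,\qquad\|\psi_B^j\|_2\lesssim2^{-j},\qquad\psi_B^j\in C2^{Cj}\mathcal C_B,$$
and $\psi_B^j=0$ unless $\m_B\gtrsim2^{-Cj}$. By \eqref{W2}, the blocks with the last property split into $O(2^{Cj})$ separated families.

Let $g_R^j=\sum c_B\psi_B^j$, the sum being over the blocks of size $R$, and define $g'^{\,j}_R$ similarly.
Normalize $\|F\|_2=\|F'\|_2=1$. By bounded overlap, $\sum_R\|g_R^j\|_2^2\lesssim4^{-j}$.
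For $N=2^{C(1+j+j')}$ with $C$ large, \eqref{gram} gives
\begin{equation}\label{gram2}
\Big|\sum_{R\ge N,\ R'\ge NR}\langle g_R^j,g'^{\,j'}_{R'}\rangle\Big|\lesssim2^{-j-j'}.
\end{equation}
The pairs with $R\le R'<NR$ contribute $O(2^{-j-j'}\log N)$ in absolute value.
Apply this first with $F'=F$ and $j'=j$. Expanding the square for the sizes $R\ge N$, and using the triangle inequality for $R<N$, we get
\begin{equation}\label{bessel}
\Big\|\sum_{R\ge R_1}g_R^j\Big\|_2\lesssim(1+j)2^{-j}\quad\text{for every }R_1,
\end{equation}
and the same holds for $g'^{\,j}_R$. In the general case, \eqref{bessel} controls each of the $O(\log N)$ rows $R<N$
that are missing from \eqref{gram2}. Therefore
$$\Big|\sum_{R'\ge4R}\langle g_R^j,g'^{\,j'}_{R'}\rangle\Big|\lesssim(1+j+j')^22^{-j-j'},$$
which is summable in $j,j'$. By \eqref{tail}, $A_R^*F=\sum_jg_R^j+O_{L^2}(1/R)$, and similarly for $F'$.
By \eqref{bessel} these errors contribute $O(1)$. This proves \eqref{tri}, and with it Proposition \ref{oned}.\qed

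\section{Proof of Theorem \ref{main}(ii)}\label{sec5}

It is enough to disprove \eqref{hom} with bounded, compactly supported, radial weights.
Indeed, let $F\in C_c^\infty$ be radial and, after a translation, supported in $t>0$.
Then $\|\int e^{-itD^a}F\,dt\|_{\dot H^{-s}}^2$ is twice the real part of the pairing of $F$ with the integral in \eqref{inh}.
So \eqref{inh}, applied to $w$ plus a small Gaussian, implies \eqref{hom} by duality.

\subsection{The first condition}
Let $\widehat f(\xi)=\phi(R^{1/2}(|\xi|-1))$, where $\phi\ge0$ is a bump with small support. Put
$$X=\{R\le t\le2R,\ ||x|-at|\le R^{1/2}\}.$$
The asymptotics of $J_{(n-2)/2}$ give $|e^{itD^a}f|\gtrsim R^{-n/2}$ on $X$ for large $R$.
Hence $\int_X|e^{itD^a}f|^2\gtrsim R\|f\|_{\dot H^s}^2$.
A parabolic box of side $r$ meets $X$ in measure $O(\min\{r,R\}^n\min\{r^a,R^{1/2}\})$, so
$\|1_X\|_{\beta,p}^p\lesssim\max\{R^{1/2},R^{3/2-\alpha}\}$.
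Since $p>1$, \eqref{hom} forces $p\le3/2-\alpha$. This is the first condition in \eqref{cond2}.

\subsection{The second condition}
Suppose that the first condition in \eqref{cond2} holds and the second fails.
Then $0<\alpha<1/2$, and we can fix $\theta$ with
$$1-\alpha<\theta<\kappa_0:=\min\{1,\gamma/a\}.$$
Call $(f,w)$ \emph{admissible} if $\widehat f\in C_c^\infty(\R^n\setminus0)$ is radial with $\|f\|_{\dot H^s}=1$,
and $w$ is radial, bounded and compactly supported with $\|w\|_{\beta,p}\le1$.
Write $u=e^{itD^a}f$ and $E(f,w)=\int|u|^2w$. The following lemma, iterated from $w=0$, disproves \eqref{hom}.

\begin{lem}
There is $c_0=c_0(n,a,s,p)>0$ such that, for every admissible $(f,w)$, some admissible pair satisfies
$E(\tilde f,\tilde w)\ge E(f,w)+c_0$.
\end{lem}

\begin{proof}
We let $T\to\infty$; the terms $O(\cdot)$ and $o(1)$ may depend on $f$ and $w$.
Put $M=\lfloor T^\theta\rfloor$, and for $0\le j<M$ put $\sigma_j=1+j/M$ and $t_j=T\sigma_j^{1-a}$. Define
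$$u_j(x,t)=\sigma_j^{\frac n2-s}u(\sigma_jx,\sigma_j^a(t+t_j)),\qquad w_j(x,t)=\sigma_j^\beta w(\sigma_jx,\sigma_j^a(t+t_j)),$$
and $\tilde u=M^{-1/2}\sum u_j$, $w'=\sum w_j$. The changes of variables preserve both norms and the quantity $E$.

We have $|t_j-t_k|\sim|j-k|T/M$, and $T/M\to\infty$. By integration by parts,
$\langle u_j(0),u_k(0)\rangle_{\dot H^s}=O(|t_j-t_k|^{-2})$, and $u_k=O(|t_j-t_k|^{-2})$ on the support of $w_j$. Hence
\begin{equation}\label{old}
\|\tilde u(0)\|_{\dot H^s}=1+o(1),\qquad\int|\tilde u|^2w'=E(f,w)+o(1).
\end{equation}
A parabolic box of side $r$ with $r^a\le cT/M$ meets the support of at most one $w_j$.
A larger box meets $O(1+M(r^a/T)^{\kappa_0})$ of them, so that
\begin{equation}\label{big}
r^{-\gamma}\int_{\rm box}w'^p=O(r^{-\gamma}+MT^{-\kappa_0})=o(1).
\end{equation}

Next we look at $\tilde u$ near $t=0$. Let $\widehat f$ be supported in $\rho_0\le|\xi|\le\rho_1$,
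and define $\rho=\rho(x)$ by $|x|=aT\rho^{a-1}$. The phase in \eqref{asym} is invariant under the scaling, and
$$T^{a'}(t+t_j)^{1-a'}=T\sigma_j-\frac{\sigma_j^a\,t}{a-1}+O(1/T)$$
for bounded $t$. So for $\rho_0\le\rho\le\rho_1$ and bounded $t$,
$$u_j(x,t)=\sigma_j^{-s}T^{-n/2}H(|x|/T)\,e^{-i(a-1)T\rho^a\sigma_j+it\rho^a\sigma_j^a}+O(T^{-n/2-1}).$$
Let $w''=\rho^\beta1_X$, where
$$X=\big\{\rho_0\le\rho\le\rho_1,\ \operatorname{dist}\big((a-1)T\rho^a,2\pi M\mathbb Z\big)\le\tfrac14,\ |t|\le2^{-a-2}\rho^{-a}\big\}.$$
On $X$ the $M$ phases lie within $1/2$ of a common value modulo $2\pi$. Therefore
$$|\tilde u|\ge cM^{1/2}T^{-n/2}|H(|x|/T)|-O(M^{1/2}T^{-n/2-1})\quad\text{on }X.$$
The derivative of $(a-1)T\rho^a$ with respect to $|x|$ is $\rho$. So $X$ consists of shells of thickness $\sim1/\rho$,
spacing $\sim M/\rho$ and duration $\sim\rho^{-a}$. As $T/M\to\infty$, a Riemann sum argument and the description of $H$ after \eqref{asym} give
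\begin{equation}\label{new}
\liminf_{T\to\infty}\int|\tilde u|^2w''\ge c\int|\xi|^{\beta-a}|\widehat f(\xi)|^2d\xi=c_1,
\end{equation}
where $c_1>0$ does not depend on $f$.

If $r\le cM/\rho_1$, a box of side $r$ meets at most one shell, on which $\rho$ is essentially constant. Then
$$r^{-\gamma}\int_{\rm box}w''^p\le C\rho^{\beta p}r^{-\alpha}\min\{r,1/\rho\}^{a+1}
=C\min\{(r\rho)^{\beta p},(r\rho)^{-\alpha}\}\le C_2^p,$$
with $C_2$ independent of $f$. For a larger box the left side is
$$O\big(r^{-\alpha}\min\{r,T\}/M\big)=O(T^{1-\alpha}/M)=o(1).$$
The supports of $w'$ and $w''$ are at distance comparable to $T$, so a box meeting both satisfies this bound and \eqref{big}.
Thus $\tilde w=w'+w''/C_2$ has norm at most $1$ for large $T$. Let $\tilde f$ be $\tilde u(0)$, normalized.
By \eqref{old} and \eqref{new}, the lemma holds with $c_0=c_1/(2C_2)$.
\end{proof}

\section{Proof of Theorem \ref{gen}}\label{sec6}

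In (i) and (iii) we have $\beta p>a$. As in Section \ref{sec3}, it suffices to treat
$U(t)=e^{itD^a}\psi(D)$ with $\|w\|_{\beta,p}=1$. This operator satisfies \eqref{disp} with $d=n$,
and $\int_Qw_\ell\le\ell^{p-1}r^\gamma$ for cubes $Q\subset\R^{n+1}$ of side $r\ge1$.
So (i) is Lemma \ref{level} with $b=p-1$ and $R=\infty$.

For (ii) we use the Knapp example, as \cite{KS2} does for $a=2$. By the duality argument of Section \ref{sec5}, it is enough to consider \eqref{hom}.
Take $\widehat f(\xi)=\phi(R^{1/2}(\xi-e_1))$ and $X=\{0\le t\le R,\ |x+ate_1|\le R^{1/2}\}$.
Then $\int_X|e^{itD^a}f|^2\gtrsim R\|f\|_{\dot H^s}^2$, while
$$\|1_X\|_{\beta,p}^p\lesssim R^{1/2}\sup_{1\le r\le R}r^{1-\gamma}\min\{r,R^{1/2}\}^{n-1}.$$
Hence \eqref{hom} forces $p\le\max\{\frac12,\frac{n+1-\gamma}2,\frac n2+1-\gamma\}$.
If $p\ge n/2$, this requires $\gamma\le1$ and $p\le\frac n2+1-\gamma$.

For (iii) we need the following result of Du and Zhang \cite[Corollary 1.7]{DZ}.
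Let $1\le\gamma\le n+1$, and let $X$ be a union of lattice unit cubes in a ball of radius $L$ in $\R^{n+1}$.
Suppose that every ball of radius $r\ge1$ contains at most $\Gamma r^\gamma$ of these cubes.
If $\widehat f$ is supported in the unit ball, then for every $\varepsilon>0$
$$\int_X|e^{it\Delta}f|^2\le C_\varepsilon\Gamma^{\frac2{n+1}}L^{\frac\gamma{n+1}+\varepsilon}\|f\|_2^2.$$

By scaling, take $\psi$ supported in $[1/4,1]$. The function $u=Uf$ has bounded space-time spectrum,
so $|u|^2\lesssim|u|^2*\langle\cdot\rangle^{-10n}$. Hence we may replace $w$ by a weight $V\le1$ that is constant
on lattice unit cubes and satisfies $\int_QV^p\lesssim r^\gamma$ for $r\ge1$.
The support of $V_\ell$ then satisfies the hypothesis above with $\Gamma\lesssim\ell^p$.

Let $T^L_{\ell\ell'}$ be as in Lemma \ref{level}, and put $M=(\ell\ell')^{1/2}$.
Its kernel decays rapidly for $|x-x'|\ge CL$, so we may use space-time cubes of side $L$ in \eqref{fact}, at a cost of $O(M^{-1}L^{-10})$.
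Together with Schur's test this gives
$$\|T^L_{\ell\ell'}\|\lesssim_\varepsilon\min\Big\{M^{p-1}L^{\gamma-\frac n2},\ M^{\frac{2p}{n+1}-1}L^{\frac\gamma{n+1}+\varepsilon}\Big\}.$$
Some weighted geometric mean of these bounds is $O((ML)^{-\epsilon})$, provided that
$$(p-1)\gamma<(n+1-2p)(n/2-\gamma).$$
This inequality is the hypothesis of (iii). Summing over $L,\ell,\ell'$ completes the proof.\qed

\section{Proof of Theorem \ref{wp}}\label{sec7}

The argument is the contraction of \cite{KS}. Let $\mathcal DF=-i\int_0^te^{i(t-t')D^a}F(\cdot,t')dt'$. We must solve
$$u=e^{itD^a}u_0+\mathcal DF-\mathcal D(Vu).$$
Apply Theorem \ref{main}(i) with $s=0$ and the radial weight $w=|V|$. Since $\|Vu\|_{L^2(|V|^{-1})}=\|u\|_{L^2(|V|)}$,
the map $u\mapsto\mathcal D(Vu)$ has norm at most $C\|V\|_{a,p}\le1/2$ on $L^2(|V|)$.
This gives existence, uniqueness and the bound for $\|u\|_{L^2(|V|)}$.
By the dual of \eqref{hom}, for every interval $J$,
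$$\Big\|\int_Je^{-it'D^a}(F-Vu)(\cdot,t')dt'\Big\|_2\lesssim\|V\|_{a,p}^{1/2}\|1_J(F-Vu)\|_{L^2(|V|^{-1})}.$$
This gives the bound for $\sup_t\|u(t)\|_2$ and, by dominated convergence, continuity in $t$.\qed

\end{document}
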